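\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Inverse scattering at one energy]{Uniqueness in inverse scattering at one energy for dilation analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension $n \geq 3$ the scattering matrix at one positive energy determines any real short range potential which is the sum of a dilation analytic function and an exponentially decaying one. This answers a question of Vasy and Wang. The potentials may be large, may decay as slowly as $|x|^{-1-\eps}$, and need no regularity in the angular variables. In dimension two the statement is false.
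\end{abstract}

\maketitle

\section{Introduction}

\noindent {\bf Background.} Inverse scattering at a fixed energy asks whether a potential can be identified by sending in waves of a single frequency and observing them far away. Let $V$ be a real measurable function on $\R^n$ which is of short range, that is,
\[ |V(x)| \leq C \jap{x}^{-\alpha}, \qquad \alpha > 1, \]
and consider the equation $(-\Delta + V - \lambda) u = 0$ with $\lambda > 0$. After a scaling we may take $\lambda = 1$.

Write $L^2_t = \jap{x}^{-t} L^2(\R^n)$ and let $\Sph$ be the unit sphere. For $s > 1/2$ the operator
\[ \E : L^2(\Sph) \to L^2_{-s}, \qquad \E a(x) = \int_{\Sph} e^{i \theta \cdot x} a(\theta) \, \dd S(\theta), \]
is bounded, and the outgoing resolvent $G^+ = (-\Delta - 1 - i0)^{-1}$ is compact from $L^2_s$ to $L^2_{-s}$. If also $2s \leq \alpha$, then $I + G^+ V$ is invertible on $L^2_{-s}$. These facts are due to Agmon and Kato; see \cite{Ag}, \cite{Ka}, \cite{Ya}. The functions $(I + G^+ V)^{-1} \E a$ are the \emph{scattering solutions}. The measurements are described by the scattering matrix
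\[ S_V = I - i c_n \E^* V (I + G^+ V)^{-1} \E, \qquad c_n = \tfrac12 (2\pi)^{1-n}. \]
The uniqueness question is whether $S_{V_1} = S_{V_2}$ forces $V_1 = V_2$.

Let $n \geq 3$. For compactly supported potentials the answer is positive, as a consequence of the work of Sylvester and Uhlmann \cite{SU}. Novikov \cite{No} extended this to exponentially decaying potentials; see also Eskin and Ralston \cite{ER} and Uhlmann and Vasy \cite{UV}. For general short range potentials the answer is negative. Newton \cite{Ne} and Sabatier \cite{Sa} found radial potentials in $\R^3$ with $S_V = I$ which behave like $r^{-3/2} \cos(2r - \pi/4)$ at infinity. In the plane there are even Schwartz potentials with $S_V = I$ \cite{GN}.

\vspace{8pt}

\noindent {\bf Potentials with power decay.} Many interactions decay only like a power of the distance, but do not oscillate at infinity. If $V$ has an expansion in homogeneous functions and $n \geq 3$, the singularities of $S_V$ determine that expansion \cite{JS}, \cite{WY}. Moreover, uniqueness holds for two short range potentials that agree outside a ball \cite{We}. Weder and Yafaev obtained in this way uniqueness for smooth potentials which, outside a ball, are finite sums of homogeneous functions \cite[Theorem 4.6]{WY}. This approach requires that the tail of the potential be determined by its asymptotic expansion.

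The standard class of non-oscillating potentials in scattering theory is much larger. Following Aguilar and Combes \cite{AC}, we call $U$ \emph{dilation analytic} if the functions $z \mapsto U(zx)$ extend holomorphically to a fixed complex neighbourhood of $z = 1$ and satisfy there
\[ |U(zx)| \leq C \jap{x}^{-\alpha} \qquad \text{for some } \alpha > 1. \]
Such a function need not have an expansion at infinity. If it has one, it is not determined by it, as the example $e^{-\jap{x}^{1/2}}$ shows. We denote by $\mathcal{A}$ the set of real potentials of the form
\[ V = U + W, \qquad U \text{ dilation analytic}, \qquad |W(x)| \leq C e^{-c|x|} \text{ for some } c > 0. \]

Vasy and Wang \cite{VW} asked whether the scattering matrix at one energy determines a smooth potential in $\mathcal{A}$. The question is restated by Daud\'e and Nicoleau \cite[Section 1]{DN}, who record it as open for general dilation analytic potentials. They answered it when $U$ and $W$ are radial, $W$ has compact support, and $U$ is holomorphic in the whole half plane $\re r \geq 0$ with decay rate $\alpha > 3/2$ there. The case of an exponentially decaying $W$ was left open in \cite{DN} even for radial potentials.

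\vspace{8pt}

\noindent {\bf Main results.} We answer the question in every dimension $n \geq 2$. For $n \geq 3$ the answer is positive, and smoothness is not needed.

\begin{theorem} \label{th:main} \sl
Let $n \geq 3$ and $V_1, V_2 \in \mathcal{A}$. If the scattering matrices of $V_1$ and $V_2$ coincide at one energy $\lambda > 0$, then $V_1 = V_2$ almost everywhere.
\end{theorem}

\begin{remark}
Analyticity is needed only near infinity. Let $V$ be real and bounded. Suppose that for each $\theta \in \Sph$ the function $r \mapsto V(r\theta)$ extends holomorphically to $\{ |r| > R, \ |\arg r| < \vartheta \}$, with $\vartheta < \pi/2$, and is bounded there by $C |r|^{-\alpha}$. Take $\chi \in C^\infty(\C)$ equal to $0$ for $|r| < 2R$ and to $1$ for $|r| > 3R$, and set
\[ U = \chi V - e^{-r} \, \mathcal{C}(e^{r} V \bar\partial \chi), \]
where $\mathcal{C}$ is the Cauchy transform in $r$ over the sector $|\arg r| < \vartheta$. Then $U$ is holomorphic and $O(\jap{|r|}^{-\alpha})$ in that sector, and $V - U = O(e^{-|x|})$. Hence $V \in \mathcal{A}$. Thus Theorem \ref{th:main} contains both uniqueness for exponentially decaying potentials and the result of \cite{WY} quoted above.
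\end{remark}

\begin{remark} \label{rem:plane}
For $n = 2$ the answer is negative. The counterexample is the simplest of the rational transparent potentials of Grinevich and Zakharov \cite{Gr}; we only add the observation that it lies in $\mathcal{A}$. Let
\[ Q(x) = 16 x_1^2 + 8 x_2^2 + 3, \qquad V = -2 \Delta \log Q. \]
This potential is dilation analytic with $\alpha = 2$. A direct computation shows that, for $|\theta| = 1$,
\[ e^{i \theta \cdot x} \Big( 1 + \frac{16 i (2 \theta_1 x_1 - \theta_2 x_2) - 8}{(1 + \theta_1^2) \, Q(x)} \Big) \]
solves $(-\Delta + V - 1) u = 0$. Integration against $a(\theta)$ gives a solution $u \in \E a + L^2(\R^2)$. Consequently $\E^* V u = 0$ and $u = \E a - G^+ V u$, so that $S_V = I$.
\end{remark}

The strategy for Theorem \ref{th:main} comes from the stability analysis of Caro and Salo \cite{CS}. In that work, complex geometrical optics solutions (CGOs) show that a transform of the unknown is small on a short interval of frequencies. The transform is holomorphic in a half plane, and subharmonicity carries the smallness to large frequencies; they attribute this step to Dos Santos Ferreira. Our CGOs behave like $e^{\zeta \cdot x}$, where
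\begin{equation} \label{id:zeta}
\zeta = \tau \gamma + i \rho \, \omega, \qquad \rho = (1 + \tau^2)^{1/2}, \qquad \gamma, \omega \in \Sph, \quad \gamma \cdot \omega = 0.
\end{equation}
The scattering matrix gives smallness on a short interval of imaginary $\tau$, where these are plane waves. Subharmonicity carries it to large real $\tau$.

Two difficulties have to be overcome. First, for complex $\tau$ the factor $e^{i \rho \omega \cdot x}$ grows exponentially, which is why exponential decay is assumed in \cite{ER}, \cite{UV}. We remove this growth by a complex dilation with ratio $\rho$. Second, the usual integral of $V_1 - V_2$ against two CGOs need not converge. We replace it by a one-form in the variable $\gamma \in \Sph$ that involves the CGOs of both potentials on bounded sets only, and we show that this form is closed. Since $\Sph$ is simply connected, the form is exact, and exactness for large $\tau$ yields $V_1 = V_2$. Simple connectivity is what is lost in the plane.

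The Green functions used below are those of Faddeev \cite{Fa}, and differentiating them in the parameters is the basis of the $\bar\partial$ method \cite{NK}. Continuation in $\tau$ from real momenta is used in \cite{ER}, \cite{UV}. Treating $U$ first and $W$ afterwards is familiar from the theory of resonances \cite{BS}.

The paper has three further sections. Section \ref{sec:data} introduces the one-form and estimates it for imaginary $\tau$. Section \ref{sec:CGO} bounds the CGOs for real and complex $\tau$. Section \ref{sec:unique} completes the proof.

\vspace{8pt}

\noindent {\bf Notation.} From now on $n \geq 3$, $\lambda = 1$, $V_j = U_j + W_j \in \mathcal{A}$ and $S_{V_1} = S_{V_2}$.
\begin{itemize}
\item Taking real parts, we assume that $U_j$ and $W_j$ are real. By real scaling, $z \mapsto U_j(z \, \cdot)$ is holomorphic in a sector $|\arg z| < \vartheta < \pi/4$, with values in $\jap{x}^{-\alpha} L^\infty$.
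\item We fix $0 < \delta < 1/4$ with $1 + 3\delta \leq \alpha$ and put $s = 1/2 + \delta$. We also fix $0 < b \leq 1$ with $|W_j| \lesssim e^{-9b \jap{x}}$.
\item The norm of $L^2_t$ is $\| \cdot \|_t$. The pairing $\pair{u}{v} = \int u v \, \dd x$ is bilinear, and transposes refer to it.
\item $q^\eps = e^{-\eps |x|^2} q$, and $\mathcal{Q} = \{ U_j^\eps, V_j^\eps : j = 1, 2, \ 0 \leq \eps \leq 1 \}$. These functions depend continuously on $\eps$ in $\jap{x}^{-2s} L^\infty$, so $\mathcal{Q}$ is compact in that space.
\item $\Sigma_\gamma = \Sph \cap \gamma^\perp$ and $\Pi = \C \setminus \{ it : t \in \R, \ |t| \geq 1 \}$. For $\tau \in \Pi$ we define $\rho$ and $\zeta$ by \eqref{id:zeta}, with the principal square root. Note that $\zeta \cdot \zeta = -1$.
\end{itemize}

\section{From the scattering matrix to the interior} \label{sec:data}

This section turns the equality of the scattering matrices into information about solutions on bounded sets. The starting point is the usual orthogonality relation.

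\begin{lemma} \label{lem:orth} \sl
If $u_j$ is a scattering solution for $V_j$, $j = 1, 2$, then $\pair{(V_1 - V_2) u_1}{u_2} = 0$.
\end{lemma}

\begin{proof}
Let $u_j + G^+ V_j u_j = \E a_j$. The operators $G^+$ and $T_j = V_j (I + G^+ V_j)^{-1}$ are equal to their transposes. Therefore
\[ \pair{(V_1 - V_2) u_1}{u_2} = \pair{V_1 u_1}{\E a_2} - \pair{\E a_1}{V_2 u_2} = \pair{(T_1 - T_2) \E a_1}{\E a_2}. \]
This vanishes because $\E^* (T_1 - T_2) \E = 0$.
\end{proof}

For $-1 < \sigma < 1$ and $\gamma \in \Sph$, let $\chi_{\sigma, \gamma}$ be the indicator function of the cap $\{ \theta \in \Sph : \theta \cdot \gamma < \sigma \}$, and define
\begin{equation} \label{id:cap}
G(i\sigma, \gamma) = G^+ - i c_n \E \chi_{\sigma, \gamma} \E^*.
\end{equation}
This is convolution with a fundamental solution $G(x; i\sigma, \gamma)$ of $-\Delta - 1$. In the coordinates $\theta = \sigma \gamma + (1 - \sigma^2)^{1/2} \omega$ the surface measure is $(1 - \sigma^2)^{(n-3)/2} \, \dd \sigma \, \dd S(\omega)$. Hence, with $\tau = i \sigma$, the differential of the kernel in the parameters is
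\begin{equation} \label{id:dG}
d G(x; \tau, \gamma) = - c_n \rho^{n-3} \int_{\Sigma_\gamma} e^{\zeta \cdot x} \, (d\tau - i \rho \, \omega \cdot d\gamma) \, \dd S(\omega).
\end{equation}
Integrating the $d\tau$ component extends $G(x; \tau, \gamma)$ holomorphically to $\tau \in \Pi$, and \eqref{id:dG} persists by analytic continuation. The kernel of $G - G^+$ and its derivatives in the parameters grow at most exponentially in $x$. The transpose of $G(\tau, \gamma)$ is $G(\tau, -\gamma)$.

We first consider imaginary $\tau$. There is $0 < \nu < 1/2$ such that, for measurable $B \subset \Sph$,
\begin{equation} \label{es:band}
\| \E 1_B \|_{L^2(\Sph) \to L^2_{-s}} \lesssim |B|^\nu.
\end{equation}
Indeed, the region $|x| \leq R$ contributes at most $C R^{n/2} |B|^{1/2}$. Its complement contributes at most $C R^{-\delta/2}$, because $\E$ is bounded into $L^2_{-s + \delta/2}$. Optimizing in $R$ gives \eqref{es:band}.

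It follows that $G(i\sigma, \gamma) \to G^+$ as $\sigma \to -1$, uniformly in $\gamma$. We may therefore fix intervals
\[ J = [\sigma_0 - \ell, \sigma_0 + \ell], \qquad J' = [\sigma_0 - 2\ell, \sigma_0 + 2\ell] \subset (-1, 0) \]
such that $I + G(i\sigma, \gamma) q$ has a uniformly bounded inverse on $L^2_{-s}$ for $\sigma \in J'$, $\gamma \in \Sph$ and $q \in \mathcal{Q}$. We write
\[ R_q(\tau, \gamma) = (I + G(\tau, \gamma) q)^{-1} G(\tau, \gamma). \]

The next lemma says that, after averaging in $\sigma$, the function $R_q f$ is H\"older continuous in $\gamma$ with exponent larger than $1/2$. This is what allows us to reach every $\alpha > 1$. The bisection in the proof is in the spirit of the Rademacher--Menshov argument.

\begin{lemma} \label{lem:holder} \sl
Let $f \in L^2_s$. Uniformly in $q \in \mathcal{Q}$ and $\gamma, \gamma' \in \Sph$,
\[ \int_J \| R_q(i\sigma, \gamma') f - R_q(i\sigma, \gamma) f \|_{-s}^2 \, \dd \sigma \lesssim |\gamma' - \gamma|^{1 + 2\nu}. \]
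\end{lemma}

\begin{proof}
To a cap $\chi = \chi_{\sigma, \gamma}$ with $\sigma \in J'$, or to the empty cap, we attach the operator $G$ from \eqref{id:cap} and the functions
\[ v = (I + G q)^{-1} G f, \qquad F = \E^* (I + q G)^{-1} f = \E^* (f - q v). \]
They are uniformly bounded in $L^2_{-s}$ and $L^2(\Sph)$, respectively. For a second cap $\chi'$ we have
\begin{equation} \label{id:increment}
\begin{aligned}
v' - v &= (I + G' q)^{-1} (G' - G) (I + q G)^{-1} f \\
&= - i c_n (I + G' q)^{-1} \E (\chi' - \chi) F.
\end{aligned}
\end{equation}
Fix $\gamma$. For an interval $H \subset J'$ let $1_H$ denote the indicator function of the band $\{ \theta : \theta \cdot \gamma \in H \}$, whose measure is $O(|H|)$. If $\chi' - \chi$ is supported in this band, then \eqref{es:band} and \eqref{id:increment} give
\begin{equation} \label{es:increment}
\| v' - v \|_{-s} + \| F' - F \|_{L^2} \lesssim |H|^\nu \| 1_H F \|_{L^2}.
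\end{equation}

Write $F_\sigma$ for the function attached to $\chi_{\sigma, \gamma}$, and put $\mu(H) = \sup_{\sigma \in H} \| 1_H F_\sigma \|^2_{L^2}$. Let $H_1, H_2$ be the halves of $H$ and let $\sigma_k \in H_k$. By \eqref{es:increment},
\begin{align*}
\| 1_{H_1} F_{\sigma_1} + 1_{H_2} F_{\sigma_2} \| &\leq \| 1_H F_{\sigma_1} \| + \| F_{\sigma_2} - F_{\sigma_1} \| \\
&\leq (1 + C |H|^\nu) \| 1_H F_{\sigma_1} \|.
\end{align*}
The two terms on the left are orthogonal, so
\[ \mu(H_1) + \mu(H_2) \leq (1 + C |H|^\nu)^2 \mu(H). \]
The product $\prod_m (1 + C 2^{-m\nu})$ converges. Thus $\sum \mu(H) \lesssim 1$ whenever $H$ runs over the subdivision of a subinterval of $J'$ into $2^m$ equal parts.

Let $h = 2^{-m} \ell$. As $\sigma$ runs over the points of $J$ in a generic residue class modulo $2h$, the intervals $[\sigma - h, \sigma + h]$ form such a subdivision. Integrating over the residue classes gives
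\[ \int_J \mu([\sigma - h, \sigma + h]) \, \dd \sigma \lesssim h. \]
If $|\gamma' - \gamma| \leq h$, then $\chi_{\sigma, \gamma'} - \chi_{\sigma, \gamma}$ is supported in the band of $[\sigma - h, \sigma + h]$. By \eqref{es:increment}, the integral in the statement is then $O(h^{1 + 2\nu})$. For $|\gamma' - \gamma| > \ell$ the claim follows from the uniform bound on $v$.
\end{proof}

Now let $\eps > 0$ and let $q$ be $U_j^\eps$ or $V_j^\eps$. The operator $G(\tau, \gamma) q$ is compact on $X_\eps = e^{\eps |x|^2 / 2} L^2$, holomorphic in $\tau \in \Pi$ and smooth in $\gamma$. For $\tau \in iJ'$, an element of the kernel of $I + Gq$ belongs to $L^2_{-s}$ and hence vanishes. By the analytic Fredholm theorem, $(I + G(\tau, \gamma) q)^{-1}$ is meromorphic in $\Pi$ and has no poles near $iJ'$. This defines $R_q(\tau, \gamma)$ for complex $\tau$. It also defines the CGOs and their superpositions,
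\[ \psi_q(\cdot \,; \tau, \gamma, \omega) = (I + G(\tau, \gamma) q)^{-1} e^{\zeta \cdot x}, \qquad P_q(\tau, \gamma) a = \int_{\Sigma_\gamma} \psi_q \, a(\omega) \, \dd S(\omega), \]
which solve $(-\Delta + q - 1) u = 0$. We have $d R_q = (I + G q)^{-1} \, dG \, (I + q G)^{-1}$. In particular, by \eqref{id:dG}, the kernel of $\partial_\tau R_q$ is
\begin{equation} \label{id:dR}
- c_n \rho^{n-3} \int_{\Sigma_\gamma} \psi_q(x; \tau, \gamma, \omega) \, \psi_q(y; \tau, -\gamma, -\omega) \, \dd S(\omega).
\end{equation}

Our main object is an analogue of $d_\gamma R_q$ built from two different potentials. Put
\[ \psi_1^\eps = \psi_{V_1^\eps}(\cdot \,; \tau, \gamma, \omega), \qquad \psi_2^\eps = \psi_{V_2^\eps}(\cdot \,; \tau, -\gamma, -\omega). \]
Given $f_1, f_2 \in C_0^\infty(\R^n)$, define a one-form in the variable $\gamma \in \Sph$ by
\begin{equation} \label{id:Omega}
\Omega^\eps(\tau) = \int_{\Sigma_\gamma} \pair{\psi_1^\eps}{f_1} \pair{\psi_2^\eps}{f_2} \, (\omega \cdot d\gamma) \, \dd S(\omega).
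\end{equation}

\begin{proposition} \label{prop:small} \sl
For every smooth closed curve $L$ in $\Sph$,
\[ \lim_{\eps \to 0} \int_J \Big| \int_L \Omega^\eps(i\sigma) \Big| \, \dd \sigma = 0. \]
\end{proposition}

\begin{proof}
Parametrize $L$ by a $2\pi$-periodic function $\gamma(t)$. For $0 \leq \eps \leq 1$ set
\[ v_1^\eps = R_{V_1^\eps}(i\sigma, -\gamma(t)) f_1, \qquad v_2^\eps = R_{V_2^\eps}(i\sigma, \gamma(t)) f_2. \]
Let $\eps > 0$. By \eqref{id:dG},
\[ i c_n \rho^{n-2} \, \Omega^\eps = \pair{f_1}{(I + G V_1^\eps)^{-1} \, d_\gamma G \, (I + V_2^\eps G)^{-1} f_2}. \]
Insert the identity
\[ (I + G V_1^\eps)^{-1} = \big( I - R_{V_1^\eps} (V_1^\eps - V_2^\eps) \big) (I + G V_2^\eps)^{-1}. \]
Along $L$, the right hand side becomes $d \pair{f_1}{v_2^\eps} - \pair{(V_1^\eps - V_2^\eps) v_1^\eps}{d v_2^\eps}$. The functions $v_j^\eps$ are smooth in $t$ with values in $X_\eps$. Writing $v_j^\eps = \sum_k v^\eps_{j,k}(\sigma) e^{ikt}$, we obtain
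\begin{equation} \label{id:fourier}
c_n \rho^{n-2} \int_L \Omega^\eps(i\sigma) = - 2\pi \sum_{k \neq 0} k \, \pair{(V_1^\eps - V_2^\eps) v^\eps_{1,-k}}{v^\eps_{2,k}}.
\end{equation}

By Lemma \ref{lem:holder}, the maps $t \mapsto v_j^\eps$ with values in the Hilbert space $\mathcal{H} = L^2(J; L^2_{-s})$ are uniformly H\"older continuous with exponent $1/2 + \nu$. Hence
\[ \sum_k |k|^{1 + \nu} \| v_{j,k}^\eps \|^2_{\mathcal{H}} \lesssim 1. \]
So the terms with $|k| > M$ in \eqref{id:fourier} contribute $O(M^{-\nu})$ in $L^1(J)$, uniformly in $\eps$.

As $\eps \to 0$, each single term converges uniformly in $\sigma$ to the corresponding term with $\eps = 0$. Formula \eqref{id:increment} with $\chi' = 0$ shows that
\[ v_j^0 = (I + G^+ V_j)^{-1} G^+ f_j - i c_n (I + G^+ V_j)^{-1} \E \chi F, \]
and the first summand does not depend on $t$. Thus $v^0_{j,k}(\sigma)$ is a scattering solution for $V_j$ when $k \neq 0$. By Lemma \ref{lem:orth}, all the limits are zero.
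\end{proof}

\section{Complex geometrical optics solutions} \label{sec:CGO}

Our aim here is to bound $P_{V_j^\eps}$, uniformly in $\eps$, on a region of the $\tau$ plane that joins $iJ$ to large real values. For $\re \kappa > 0$, let $g(\kappa, \gamma)$ be the Fourier multiplier with symbol $1/p_\kappa$, where
\[ p_\kappa(\xi) = |\xi|^2 - 2 i \kappa \, \gamma \cdot \xi - 1. \]
The zero set of $p_\kappa$ is $\Sigma_\gamma$ for every such $\kappa$, real or not. Estimates of the following kind go back to \cite{SU}. We include a proof because we need complex $\kappa$.

\begin{lemma} \label{lem:green} \sl
Let $0 < t < 1$.
\begin{enumerate}
\item[(a)] The operator $g(\kappa, \gamma) : L^2_t \to L^2_{t-1}$ is holomorphic in $\kappa$, and its norm is $O(1 / \re \kappa)$ for bounded $\kappa$.
\item[(b)] The operator $g(\kappa, \gamma) : L^2_s \to L^2_{-s}$ is compact, and it extends norm continuously to $\{ \re \kappa \geq 0 \} \times \Sph$.
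\item[(c)] Let $\tau > 0$ or $\tau \in i(-1,1)$, and put $(T v)(x) = e^{\tau \gamma \cdot x} v(\rho x)$. Then
\[ G(\tau, \gamma) = \rho^{-2} \, T g(\tau/\rho, \gamma) T^{-1}. \]
\item[(d)] For real $\tau \geq 1$, the operator $\widetilde{G} = e^{-\tau \gamma \cdot x} G(\tau, \gamma) e^{\tau \gamma \cdot x}$ has norm $O(1/\tau)$ from $L^2_t$ to $L^2_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma = e_1$. For $\varrho \geq 1$ let $d_\varrho(\xi) = \dist(\xi, \varrho \Sigma_\gamma)$. The sphere $\varrho \Sigma_\gamma$ has codimension two. Flattening it on unit balls and using the fractional Hardy inequality in $\R^2$, we get $\| d_\varrho^{-t} h \|_{L^2} \lesssim \| h \|_{H^t}$, uniformly in $\varrho$. Apply this with the exponents $t$ and $1 - t$. It follows that a Fourier multiplier with symbol bounded by $M / d_\varrho$ maps $L^2_t$ to $L^2_{t-1}$ with norm $O(M)$.

Now $|\im p_\kappa| = 2 |\xi_1| \re \kappa$ and $d_1 \lesssim ||\xi|^2 - 1| + |\xi_1|$. Hence $|p_\kappa| \gtrsim d_1 \re \kappa$ for bounded $\kappa$. This proves the bound in (a). Holomorphy follows by dominated convergence.

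For (b), the equation $p_\kappa(D) g f = f$ shows that $g$ maps $L^2_{1/2}$ into $\jap{x}^{1/2} H^2$. This space embeds compactly in $L^2_{-s}$. Next let $\kappa$ be close to $ik$ with $k \in \R$. Away from the sphere $\{ p_{ik} = 0 \}$, the symbol is bounded and depends continuously on $\kappa$ in the supremum norm. Near a point of that sphere we choose local coordinates $y$ as follows:
\begin{itemize}
\item if $\xi_1 = 0$ at the point, take $y_1 = |\xi|^2 - 1$ and $y_2 = \xi_1$, and put $\beta = y_2$;
\item otherwise take $y_1 = (|\xi|^2 - 1)/\xi_1$, and put $\beta = 1$.
\end{itemize}
In both cases $1/p_\kappa$ is a fixed smooth function times $(y_1 - 2 i \kappa \beta)^{-1}$. The inverse Fourier transform of the last factor in $y_1$ is $i \sgn(\beta) 1_{\{\beta x > 0\}} e^{-2 \kappa \beta x}$. It is bounded by $1$, and it changes by at most $C (|\kappa - \kappa'| |x|)^{\delta/2}$ when $\kappa$ is replaced by $\kappa'$. Since $s - \delta/2 > 1/2$, multiplication by that factor from $H^s$ to $H^{-s}$ is H\"older continuous in $\kappa$ up to $\re \kappa = 0$. Changes of coordinates preserve these spaces locally, so $g$ is continuous in $\kappa$. Continuity in $\gamma$ follows because $g$ is compact and rotations act strongly continuously.

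For (c), let first $\tau > 0$, and take the Fourier transform in $x' = (x_2, \dots, x_n)$. Put $m = (|\xi'|^2 - 1)^{1/2}$ for $|\xi'| > 1$ and $m = -i (1 - |\xi'|^2)^{1/2}$ for $|\xi'| < 1$. By \eqref{id:cap} and \eqref{id:dG}, the transform of $G(x; \tau, \gamma)$ is
\[ \frac{1}{2m} \big( e^{-m |x_1|} - 1_{\{|\xi'| < \rho\}} e^{m x_1} \big). \]
For almost every $\xi'$, its product with $e^{-\tau x_1}$ decays as $x_1 \to \pm \infty$. That product is therefore the unique tempered fundamental solution of $-\partial_1^2 - 2 \tau \partial_1 + |\xi'|^2 - \rho^2$. The symbol of this operator is $\rho^2 p_{\tau/\rho}(\xi/\rho)$, which proves (c) for $\tau > 0$. For $\tau \geq 1$ the modulus of the symbol is at least $c \tau d_\rho$, which proves (d).

Finally let $\tau = i\sigma$ and $k = \sigma/\rho$. Away from $\Sigma_\gamma$, the symbol of $g(ik, \gamma)$ is $(p_{ik} - i0 \sgn \xi_1)^{-1}$. With $\theta = \rho \xi + \sigma \gamma$ we have $\rho^2 p_{ik}(\xi) = |\theta|^2 - 1$, and $\xi_1 < 0$ exactly when $\theta \cdot \gamma < \sigma$. Thus the symbol agrees with that of $\rho^2 T^{-1} G(i\sigma, \gamma) T$ away from $\Sigma_\gamma$. Both operators are bounded from $L^2_s$ to $L^2_{-s}$, and $C_0^\infty(\R^n \setminus \Sigma_\gamma)$ is dense in $H^s$ because $s < 1$. Hence they are equal.
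\end{proof}

By (d), we can fix $\tau_* \geq 1$ such that $\widetilde{G} q$ has norm at most $1/2$ on $L^2_{-s}$ and on $L^2_{-1-\delta}$, for all real $\tau \geq \tau_*$ and all $q \in \mathcal{Q}$. Slow decay prevents us from estimating an individual CGO uniformly in $\eps$, but a mean square estimate in $\omega$ is available.

\begin{lemma} \label{lem:real} \sl
After increasing $\tau_*$, the following holds for real $\tau \geq \tau_*$. The operators
\[ e^{-\tau \gamma \cdot x} P_{V_j^\eps}(\tau, \gamma) : L^2(\Sigma_\gamma) \to L^2_{-1-\delta} \]
converge in norm as $\eps \to 0$, uniformly in $\gamma$. Moreover, if $\psi_{V_j^\eps} = e^{\zeta \cdot x} (1 + r)$, then
\begin{equation} \label{es:remainder}
\Big( \int_{\Sigma_\gamma} \| r \|_{-n}^2 \, \dd S(\omega) \Big)^{1/2} \lesssim \tau^{-3/4},
\end{equation}
uniformly in $\tau$, $\gamma$ and $0 < \eps \leq 1$.
\end{lemma}

\begin{proof}
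Let $q = V_j^\eps$ and $M_0 a = \int_{\Sigma_\gamma} e^{i \rho \omega \cdot x} a(\omega) \, \dd S(\omega)$. By the trace theorem on $\rho \Sigma_\gamma$, the norm of $M_0 : L^2(\Sigma_\gamma) \to L^2_{-1-\delta}$ is $O(\tau^{1 - n/2})$. The operator in the statement is $M = (I + \widetilde{G} q)^{-1} M_0$. It obeys the same bound and converges as $\eps \to 0$.

The left hand side of \eqref{es:remainder} is the Hilbert--Schmidt norm of $M - M_0 = - \widetilde{G} q M$, as an operator into $L^2_{-n}$. It is finite for $\eps > 0$ because $q$ has Gaussian decay. Take $\phi \in C_0^\infty(\R^n)$ equal to $1$ for $|\xi| \leq 2$, and split
\[ \widetilde{G} = G_1 + G_2, \qquad G_1 = \phi(D/\rho) \widetilde{G}. \]

Define $p < 2$ by $n/p = (n + \delta)/2$. The symbol of $G_1$ has $L^p$ norm $O(\tau^{n/p - 2})$. By the inequalities of Hausdorff--Young and H\"older, the convolution kernel of $G_1$ has norm $O(\tau^{n/p - 2})$ in $L^2_{-\delta}$. Since $\jap{y}^{-\delta} \lesssim \jap{x}^\delta \jap{x - y}^{-\delta}$, the same bound holds for the Hilbert--Schmidt norm of $G_1 : L^2_\delta \to L^2_{-n}$. As $q$ maps $L^2_{-1-\delta}$ to $L^2_\delta$, we get
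\[ \| G_1 q M \|_{HS} \lesssim \tau^{n/p - 2} \, \tau^{1 - n/2} = \tau^{-1 + \delta/2}. \]

The symbol of $G_2$ and all its derivatives are $O(\tau^{-2})$, so $G_2$ has norm $O(\tau^{-2})$ on $L^2_{-n}$. Since $\| M_0 \|_{HS} \lesssim 1$,
\[ \| G_2 q M \|_{HS} \lesssim \tau^{-2} (1 + \| M - M_0 \|_{HS}). \]
For large $\tau$ the last term is absorbed, and \eqref{es:remainder} follows.
\end{proof}

Two more tools are needed for complex $\tau$. The first one lets us undo a complex dilation on solutions, at the price of a small exponential loss. Let $A = x \cdot \nabla$. For $\eta \in \R^n$ and $\beta > 0$ write $[u]_{\eta, \beta} = \| e^{-\eta \cdot x - \beta \jap{x}} u \|_{L^2}$.

\begin{lemma} \label{lem:dilate} \sl
For each $K \geq 1$ there is $w_0 > 0$, depending only on $K$, $b$ and $n$, with the following property. Assume that
\[ \Delta u = q u, \qquad [u]_{\eta, b} < \infty, \qquad |\eta| \leq K, \]
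and that $\| (A + 2)^l q \|_{L^\infty} \leq K^{l+1} l!$ for all $l \geq 0$. Then $w \mapsto u(e^w \cdot)$ extends holomorphically to the disc $|w| < w_0$, and there
\[ [u(e^w \cdot)]_{\eta, 2b} \leq 2 [u]_{\eta, b}. \]
\end{lemma}

\begin{proof}
Since $\Delta A = (A + 2) \Delta$,
\[ \Delta A^l u = \sum_{k=0}^l \binom{l}{k} \big( (A + 2)^k q \big) A^{l-k} u. \]
By induction, $A^l u \in H^2_{\mathrm{loc}}$. For $b \leq \beta \leq 2b$ and $h > 0$, the inequality $|x| e^{-h \jap{x}} \leq 1/h$ and an integration by parts give
\[ [A v]_{\eta, \beta + h} \leq h^{-1} [\nabla v]_{\eta, \beta} \leq C h^{-1} \big( [\Delta v]_{\eta, \beta} + [v]_{\eta, \beta} \big). \]
Fix an integer $m \geq 1$ and put $N_l = [A^l u]_{\eta, b + lb/m}$ for $0 \leq l \leq m$. Then
\[ N_{l+1} \leq \frac{C m}{b} \sum_{k=0}^l (K m)^k N_{l-k}, \qquad l < m, \]
with $C$ depending only on $K$ and $n$. With $M = \max(2K, 2C/b)$, induction gives $N_l \leq (M m)^l N_0$. In particular,
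\[ [A^m u]_{\eta, 2b} \leq (eM)^m m! \, [u]_{\eta, b}. \]
The series $\sum_m w^m A^m u / m!$ therefore converges, with the required bound, for $|w| < w_0 = 1/(2eM)$. For real $w$ its sum is $u(e^w \cdot)$, by Taylor's formula in $L^2_{\mathrm{loc}}$.
\end{proof}

The second tool is a local version of the subharmonicity lemma in \cite[Section 4]{CS}. By a \emph{half disc} we mean the part in $\{ \re \tau > 0 \}$ of an open disc centred at $i \sigma_0$, with radius less than $\ell$.

\begin{lemma} \label{lem:subharmonic} \sl
Let $D$ be a half disc with diameter $\Gamma \subset i\R$, let $D'$ be the half disc of half the radius, and let $N \geq 0$. There are $C, c > 0$ such that the following holds. Let $F$ be a Banach space valued function, continuous on $\overline{D}$ and holomorphic in $D$, with $\| F(\tau) \| \leq (\re \tau)^{-N}$. Then, for $0 < h \leq 1$ and $\tau \in D'$,
\begin{align*}
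\sup_\Gamma \| F \| \leq h \quad &\text{implies} \quad \| F(\tau) \| \leq C h^c, \\
\| F \|_{L^1(\Gamma)} \leq h \quad &\text{implies} \quad \| F(\tau) \| \leq C h^c / \re \tau.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varpi$ be the harmonic measure of $D$ at $\tau \in D'$. Its density on the semicircle is bounded, by comparison with the full disc. Its density on $\Gamma$ is at most $1/(\pi \re \tau)$, by comparison with the half plane. Also $m = \varpi(\Gamma) \geq c > 0$, uniformly in $\tau \in D'$.

The function $\log \| F \|$ is subharmonic, and $\log \re \tau$ is integrable on the semicircle. With Jensen's inequality we get
\[ \log \| F(\tau) \| \leq C + \int_\Gamma \log \| F \| \, \dd \varpi \leq C + m \log \Big( \frac1m \int_\Gamma \| F \| \, \dd \varpi \Big). \]
Both claims follow.
\end{proof}

We can now state the bound on the CGOs for complex $\tau$. It is the only place where the structure $V_j = U_j + W_j$ is used.

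\begin{proposition} \label{prop:CGO} \sl
Let $\tau_1 > \tau_*$ and $\gamma_0 \in \Sph$. There exist an integer $N$ and a connected open set $\mathcal{O} \subset \{ \re \tau > 0 \}$, containing $\tau_1$ and a half disc, with the following property. For all $\gamma$ in a neighbourhood of $\gamma_0$ and all small $\eps > 0$, the functions $P_{V_j^\eps}(\cdot, \pm \gamma)$ have no poles in $\mathcal{O}$, and
\[ \| P_{V_j^\eps}(\tau, \pm \gamma) \|_{L^2(\Sigma_\gamma) \to L^2(B)} \lesssim (\re \tau)^{-N}, \qquad \tau \in \mathcal{O}, \]
for every ball $B \subset \R^n$. The implicit constant does not depend on $\eps$, $\gamma$ or $\tau$.
\end{proposition}

\begin{proof}
We drop the index $j$. The discrete sets removed below are unions over $j = 1, 2$ and over the two directions $\pm \gamma_0$. We say that a statement holds \emph{eventually} if it holds, with uniform constants, for all small $\eps > 0$ and all $\gamma$ close to $\pm \gamma_0$.

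For small $h \in (0, b)$ consider the L-shaped domain
\begin{align*}
\mathcal{D} = {} & \{ 0 < \re \tau < h, \ \sigma_0 - h < \im \tau < h \} \\
& \cup \{ 0 < \re \tau < \tau_1 + 1, \ |\im \tau| < h \}.
\end{align*}
As $h \to 0$ its closure shrinks to $[i\sigma_0, 0] \cup [0, \tau_1 + 1]$, where $\rho$ is positive. By Cauchy's estimates, there is $K \geq \tau_1 + 3$ such that the functions
\begin{equation} \label{id:qz}
z^2 (U^\eps(z \, \cdot) - 1), \qquad |z| = 1, \quad |\arg z| \leq \vartheta/2, \quad 0 \leq \eps \leq 1,
\end{equation}
satisfy the hypothesis on $q$ in Lemma \ref{lem:dilate}. Fix $h$ so small that on $\overline{\mathcal{D}}$ we have
\[ |\arg \rho| < \tfrac12 \min(\vartheta, w_0), \qquad |\tau| \, |\arg \rho| \leq b, \qquad \re \kappa \gtrsim \re \tau, \]
where $\kappa = \tau / \rho$. The last inequality can be arranged because $\kappa$ is imaginary on $[i\sigma_0, 0]$, with $\kappa' = \rho^{-3} > 0$ there, and $\kappa > 0$ for $\tau > 0$.

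\smallskip

\emph{Step 1: the dilated equation.} Put
\[ B^\eps(\tau, \gamma) = g(\kappa, \gamma) \, \rho^{-2} U^\eps(\cdot / \rho). \]
By Lemma \ref{lem:green}, this operator is compact on $L^2_{-s}$, holomorphic in $\tau \in \mathcal{D}$, and continuous in $(\eps, \tau, \gamma) \in [0,1] \times \overline{\mathcal{D}} \times \Sph$. For real or imaginary $\tau$ it equals $T^{-1} G U^\eps T$. Hence $I + B^0(\tau, \pm \gamma_0)$ is invertible at $\tau_1$ and on the closure of some half disc $D \subset \mathcal{D}$. By the analytic Fredholm theorem, it is invertible outside a discrete set $Z \subset \mathcal{D}$.

Call an open set \emph{tame} if it is connected, contains $\tau_1$, and is the union of $D$ and a set with compact closure in $\mathcal{D} \setminus Z$. Every compact subset of $\mathcal{D} \setminus Z$ lies in a tame set. On a tame set, $(I + B^\eps)^{-1}$ is eventually bounded on $L^2_{-s}$.

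By Lemma \ref{lem:green}(a), $B^\eps$ maps $L^2_{t - 1 - 2\delta}$ to $L^2_{t-1}$ with norm $O(1/\re \tau)$ when $0 < t < 1$. Taking $t = \delta, 3\delta, \dots$, we see that some power $(B^\eps)^N$ maps $L^2_{-1-\delta}$ to $L^2_{-s}$. The identity
\[ (I + B^\eps)^{-1} = \sum_{k < N} (-B^\eps)^k + (I + B^\eps)^{-1} (-B^\eps)^N \]
then shows that, on a tame set, $(I + B^\eps)^{-1}$ is eventually holomorphic as an operator on $L^2_{-1-\delta}$, with norm $O((\re \tau)^{-N})$.

\smallskip

\emph{Step 2: the solutions for $U^\eps$.} For $a \in L^2(\Sigma_\gamma)$ define
\[ u_\tau = e^{\kappa \gamma \cdot x} (I + B^\eps)^{-1} \int_{\Sigma_\gamma} e^{i \omega \cdot x} a(\omega) \, \dd S(\omega). \]
Since $1 - \kappa^2 = \rho^{-2}$, we have $\Delta u_\tau = \rho^{-2} (U^\eps(\cdot/\rho) - 1) u_\tau$. Thus Lemma \ref{lem:dilate} applies to $u_\tau(|\rho| \, \cdot)$, with $q$ given by \eqref{id:qz} for $z = |\rho|/\rho$ and with $\eta = \re(\tau z) \gamma$. Taking $w = i \arg \rho$ defines $u_\tau(\rho \, \cdot)$.

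This function is holomorphic in $\tau$ with values in $L^2_{\mathrm{loc}}$. Indeed, near a point where $|\rho| = \varrho$, it is the locally uniformly convergent sum of the holomorphic terms
\[ \frac{(\log (\rho/\varrho))^m}{m!} A^m \big( u_\tau(\varrho \, \cdot) \big). \]
For real $\tau$ near $\tau_1$ it equals $P_{U^\eps}(\tau, \gamma) a$, by Lemma \ref{lem:green}(c). The two functions therefore agree on the whole tame set. As $|\tau z - \tau| \leq b$, we conclude that on a tame set, eventually,
\begin{equation} \label{es:PU}
\| e^{-\tau \gamma \cdot x - 3b \jap{x}} P_{U^\eps}(\tau, \gamma) \|_{L^2(\Sigma_\gamma) \to L^2} \lesssim (\re \tau)^{-N}.
\end{equation}

\smallskip

\emph{Step 3: the Green operator for $U^\eps$.} Consider on $L^2$ the operator
\[ \mathcal{R}^\eps(\tau, \gamma) = e^{-\tau \gamma \cdot x - 4b \jap{x}} \, R_{U^\eps}(\tau, \gamma) \, e^{\tau \gamma \cdot x - 4b \jap{x}}. \]
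At real points of $\mathcal{D} \setminus Z$, and on the diameter of $D$, we have eventually
\[ R_{U^\eps} = \rho^{-2} \, T (I + B^\eps)^{-1} g(\kappa, \gamma) T^{-1}. \]
At these points $\mathcal{R}^\eps$ is therefore compact, and it converges in norm as $(\eps, \gamma) \to (0, \pm\gamma_0)$. The convergence is uniform on the diameter.

The intersection of $\mathcal{D} \setminus Z$ with an open vertical strip, if not empty, is connected and contains real points. By compactness, each point $\tau$ of a given tame set can be joined to one of finitely many real points by a path of bounded length, lying in a fixed larger tame set, on which
\[ |\re \tau' - \re \tau| \leq b, \qquad \re \tau' \gtrsim \re \tau. \]
For $\tau \in D$, the path starts with the segment to a fixed point of $D$. We integrate \eqref{id:dR} along this path and use \eqref{es:PU} for $\gamma$ and $-\gamma$. It follows that, on a tame set, $\mathcal{R}^\eps$ is eventually holomorphic and
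\begin{equation} \label{es:RU}
\| \mathcal{R}^\eps(\tau, \gamma) \| \lesssim (\re \tau)^{-2N}.
\end{equation}
By Vitali's theorem, as $(\eps, \gamma) \to (0, \pm \gamma_0)$, the operators $\mathcal{R}^\eps$ converge locally uniformly in $\mathcal{D} \setminus Z$ to holomorphic functions $\mathcal{R}_\pm$. These are compact on a real interval. Hence they are compact everywhere, by the identity theorem modulo compact operators.

We also need convergence up to the imaginary axis. For $\tau$ close to $iJ$, the kernel of $G - G^+$ is $O(e^{b|x|})$. With $q = U^\eps$ and fixed $\eps > 0$, the identity $R_q = G - G q G + G q R_q q G$ thus shows that $\mathcal{R}^\eps$ is holomorphic across $iJ$. Apply the first part of Lemma \ref{lem:subharmonic} to differences of the operators $\mathcal{R}^\eps$, using \eqref{es:RU}. We find that the convergence is uniform on the closure of a smaller half disc. In particular $\mathcal{R}_\pm$ is continuous there.

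\smallskip

\emph{Step 4: adding $W$.} The functions $\widetilde{W}^\eps = e^{8b \jap{x}} W^\eps$ converge to $\widetilde{W}^0$ in $L^\infty$. At $\tau = i\sigma_0$ and at $\tau = \tau_1$, the operator
\[ I + G V = (I + G U)(I + R_U W) \]
is injective on $e^{\tau \gamma \cdot x} L^2_{-s}$. Hence $I + \mathcal{R}_\pm \widetilde{W}^0$ is injective, and so invertible, at these two points. It is then invertible on the closure of a small half disc, and outside a discrete subset $Z'$ of $\mathcal{D} \setminus Z$.

Let $\mathcal{O}$ be the union of that half disc and a thin neighbourhood of a path which joins it to $\tau_1$ in $\mathcal{D} \setminus (Z \cup Z')$. On $\mathcal{O}$, the inverse of $I + \mathcal{R}^\eps \widetilde{W}^\eps$ is eventually holomorphic and bounded. The identity
\[ e^{-\tau \gamma \cdot x - 4b \jap{x}} P_{V^\eps} = (I + \mathcal{R}^\eps \widetilde{W}^\eps)^{-1} e^{-\tau \gamma \cdot x - 4b \jap{x}} P_{U^\eps} \]
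holds for real $\tau$ near $\tau_1$, and therefore in $\mathcal{O}$. Together with \eqref{es:PU}, this proves the proposition.
\end{proof}

\section{Uniqueness} \label{sec:unique}

We now prove Theorem \ref{th:main}. We first move the smallness in Proposition \ref{prop:small} to large real $\tau$, and then read off $V_1 - V_2$ from the form \eqref{id:Omega}.

Fix $\tau_1 > \tau_*$ and $f_1, f_2 \in C_0^\infty(\R^n)$. Let $\gamma_0 \in \Sph$, and let $L$ be a smooth closed curve in the neighbourhood of $\gamma_0$ given by Proposition \ref{prop:CGO}. For small $\eps > 0$ put
\[ \Phi^\eps(\tau) = \int_L \Omega^\eps(\tau). \]
By that proposition and the Cauchy--Schwarz inequality on $\Sigma_\gamma$, the integrand is holomorphic in $\mathcal{O}$ and is $O((\re \tau)^{-2N})$, uniformly in $\eps$ and $\gamma$. It is continuous in $\gamma$ for real $\tau$ near $\tau_1$, and hence for all $\tau \in \mathcal{O}$ by Vitali's theorem. So $\Phi^\eps$ is holomorphic in $\mathcal{O}$ with the same bound. It is also holomorphic near $iJ$, and it tends to zero in $L^1(iJ)$ by Proposition \ref{prop:small}.

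The second part of Lemma \ref{lem:subharmonic} shows that $\Phi^\eps \to 0$ on a half disc. As $\mathcal{O}$ is connected, Vitali's theorem gives
\begin{equation} \label{id:loops}
\lim_{\eps \to 0} \int_L \Omega^\eps(\tau_1) = 0.
\end{equation}

By Lemma \ref{lem:real}, $\Omega^\eps(\tau_1)$ converges uniformly on $\Sph$ to a continuous one-form $\Omega$. By \eqref{id:loops}, every point of $\Sph$ has a neighbourhood in which $\Omega$ integrates to zero over closed curves. Thus $\Omega$ is locally exact. Since $n \geq 3$, the sphere is simply connected, and $\Omega$ is the differential of a $C^1$ function. The rotation fields $\gamma_j e_k - \gamma_k e_j$ are divergence free on $\Sph$, so
\begin{equation} \label{id:killing}
\int_\Sph \Omega(\gamma_j e_k - \gamma_k e_j) \, \dd S(\gamma) = 0, \qquad 1 \leq j, k \leq n.
\end{equation}

From here on we write $\tau$ instead of $\tau_1$. Let $\mathcal{V}$ be the manifold of orthonormal pairs $(\gamma, \omega)$, with its rotation invariant probability measure $\dd m$, and define
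\[ K^\eps_{jk}(x, y) = \int_{\mathcal{V}} \psi_1^\eps(x) \, \psi_2^\eps(y) \, (\gamma_j \omega_k - \gamma_k \omega_j) \, \dd m. \]
Identity \eqref{id:killing} says that $K^\eps_{jk}$ tends to zero, as $\eps \to 0$, when tested against any product $f_1(x) f_2(y)$.

For fixed $\tau$, estimate \eqref{es:remainder} and interior elliptic regularity show that $\psi_1^\eps$ and $\psi_2^\eps$ are bounded in $L^2(\mathcal{V}; C^{1, 1/2}(B))$ for every ball $B$. So the kernels $K_{jk}^\eps$ are bounded in $C^{1,1/2}_{\mathrm{loc}}$, and they tend to zero in $C^1_{\mathrm{loc}}$. In particular, the vector field $Y^\eps$ with components
\[ Y_k^\eps(x) = \sum_j \partial_{x_j} K_{jk}^\eps(x, y) \big|_{y = x} \]
satisfies
\begin{equation} \label{id:Yzero}
Y^\eps \to 0 \quad \text{locally uniformly as } \eps \to 0, \text{ for each } \tau > \tau_*.
\end{equation}

It remains to compute $Y^\eps$ for large $\tau$. Write $\psi_1^\eps = e^{\zeta \cdot x} (1 + r_1)$ and $\psi_2^\eps = e^{-\zeta \cdot x} (1 + r_2)$. Then
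\begin{equation} \label{eq:remainders}
\begin{aligned}
(\Delta + 2 \zeta \cdot \nabla) r_1 &= V_1^\eps (1 + r_1), \\
(\Delta - 2 \zeta \cdot \nabla) r_2 &= V_2^\eps (1 + r_2).
\end{aligned}
\end{equation}
By \eqref{es:remainder} and Caccioppoli's inequality we have, for every ball $B$ and uniformly in $\eps$,
\begin{equation} \label{es:r}
\| r_j \|_{L^2(\mathcal{V} \times B)} \lesssim \tau^{-3/4}, \qquad \| \nabla r_j \|_{L^2(\mathcal{V} \times B)} \lesssim \tau^{1/4}.
\end{equation}
Since $\zeta \cdot \gamma = \tau$ and $\zeta \cdot \omega = i \rho$,
\begin{align*}
Y^\eps = {} & \int_{\mathcal{V}} (\tau \omega - i \rho \gamma) (1 + r_1 + r_2 + r_1 r_2) \, \dd m \\
& + \int_{\mathcal{V}} \big( (\gamma \cdot \nabla r_1) \, \omega - (\omega \cdot \nabla r_1) \, \gamma \big) (1 + r_2) \, \dd m.
\end{align*}

We pair this with $\nabla \varphi$, where $\varphi \in C_0^\infty(\R^n)$, and use \eqref{es:r}. The second integral contributes $O(\tau^{-1/2})$; for the part without $r_2$ one first integrates by parts. In the first integral, the constant term contributes zero and the term $r_1 r_2$ contributes $O(\tau^{-1/2})$. Finally, $\tau \omega - i \rho \gamma = - i \zeta + O(1/\tau)$. With \eqref{eq:remainders} we arrive at
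\begin{align*}
\int_{\R^n} Y^\eps \cdot \nabla \varphi \, \dd x &= i \int_{\mathcal{V}} \pair{\zeta \cdot \nabla (r_1 + r_2)}{\varphi} \, \dd m + O(\tau^{-1/2}) \\
&= \frac{i}{2} \pair{V_1^\eps - V_2^\eps}{\varphi} + O(\tau^{-1/2}),
\end{align*}
where the error terms are uniform in $\eps$. Letting $\eps \to 0$ and using \eqref{id:Yzero}, we obtain $\pair{V_1 - V_2}{\varphi} = O(\tau^{-1/2})$ for all $\tau > \tau_*$. Hence $\pair{V_1 - V_2}{\varphi} = 0$ for every $\varphi \in C_0^\infty(\R^n)$, and Theorem \ref{th:main} is proved. \qed

\end{document}
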